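\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\arraystretch}{1.3}

\title[The Lebesgue--Nagell equation at level $2q$]{$\Q$-curves, Hurwitz quaternions and the Lebesgue--Nagell equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of a theorem of Bennett, Michaud-Jacobs and Siksek, which solves
\[ x^2-q^{2k+1}=y^n, \qquad \gcd(x,y)=1, \quad 2\mid y, \quad n\geq 3, \]
for $q=41$ and $q=97$. Their proof computes spaces of newforms of level $2q^2$, of dimensions $136$ and $774$. A twist by a character of order $8$ brings the level down to $2q$. At this level irreducibility is elementary, and for each $q$ a single Hecke operator suffices, which we compute by hand. Seven small exponents are quoted from earlier work of Bennett and Siksek.
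\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lebesgue--Nagell equation} $x^2+D=y^n$ is hardest to solve when $D$ is negative or $y$ is even, since primitive divisors of Lucas sequences are then of no help. Both difficulties are present in the equation
\begin{equation}\label{main}
x^2-q^{2k+1}=y^n, \qquad \gcd(x,y)=1, \quad 2\mid y, \quad k\geq 0, \quad n\geq 3,
\end{equation}
where $q$ is an odd prime. The recent method of Lombardo \cite{Lom}, which settles $D\in\{-2,-3,-5\}$, requires $y$ to be odd and so does not apply to it.

For $q=41$ and $q=97$, Bennett and Siksek \cite{BeSi} solved \eqref{main} in the range $n\leq 1000$. Their Frey--Hellegouarch curve over $\Q$ gives no bound for $n$, because of the solutions $13^2-41=2^7$ and $15^2-97=2^7$. Bennett, Michaud-Jacobs and Siksek removed the restriction on $n$ by means of a $\Q$-curve. Our aim is to give a simpler proof of their result.

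\begin{theorem}[{\cite[Theorem 1]{BMS}}]\label{mainthm}
For $q\in\{41,97\}$, the integer solutions $(q,x,y,k,n)$ of \eqref{main} with $x\geq 0$ are exactly
\begin{gather*}
(41,3,-2,0,5),\quad (41,7,2,0,3),\quad (41,13,2,0,7),\\
(41,411,10,1,5),\quad (97,15,2,0,7),\quad (97,77,18,0,3).
\end{gather*}
\end{theorem}

The proof in \cite{BMS} determines the conductor of the $\Q$-curve and the structure of its restriction of scalars. It obtains irreducibility from Ellenberg's theorem on isogenies of $\Q$-curves, quadratic points on $X_0(26)$, a theorem of Ivorra and a computation of integral points on elliptic curves. It then computes and sieves, by machine, the newforms of level $2q^2$ with quadratic character, whose coefficient fields have degree up to $168$.

We need none of these steps. Inertia at $q$ acts on the representation attached to the $\Q$-curve through a cyclic group of order $8$. Since $q\equiv 1\pmod 8$, this action is $\psi\oplus\psi^{-1}$ for a Dirichlet character $\psi$ modulo $q$. Irreducibility now follows from $\psi(2)^2=-1$. Moreover, twisting by $\psi$ lowers the level to $2q$, where the Hecke eigenvalues can be read off from two short tables, printed here in full.

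Besides standard facts on elliptic curves, we use Serre's modularity conjecture (which also underlies \cite{BMS}) and the Jacquet--Langlands correspondence. As in \cite{BMS}, small exponents are taken from the computer-assisted work \cite{BeSi}, but we need this only for $n\in\{3,4,5,7,13,19,q\}$ rather than for all $n\leq 1000$. Nothing else depends on a computer, and no result of \cite{BMS} is assumed.

Several ideas are borrowed. Up to twist and isogeny, our two curves are those of \cite{BeSi} and \cite{BMS}, and belong to families studied in \cite{BenS} and \cite{Ell}. From \cite{BMS} we take the key observation that a large exponent makes the $j$-invariant of the $\Q$-curve non-integral at $2$, and the use of both curves at the prime $7$ when $q=41$. The descent of the representation to $\Q$ follows Ribet \cite{Rib}. Lowering a level by twisting is classical \cite{AL}, and a similar cancellation of inertial characters occurs at the prime $3$ in \cite{PV}. Our tables are a form of the method of Brandt matrices \cite{Piz}, close to the version in \cite{Dem}.

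The paper is arranged as follows. Sections 2 and 3 describe the mod $n$ representations attached to the rational curve and to the $\Q$-curve. Section 4 relates both to newforms of level $2q$. In Section 5 we compute the Hecke eigenvalues and prove Theorem \ref{mainthm}.

\section{The Rational Frey--Hellegouarch Curve}

Throughout, $q\in\{41,97\}$. In any solution of \eqref{main} we have $q\nmid xy$. We first record the input for small exponents.

\begin{lemma}[{Bennett--Siksek \cite[Theorem 3 and Table 1]{BeSi}}]\label{small}
The solutions of \eqref{main} with $x\geq 0$ and $n\in\{3,4,5,7,13,19,q\}$ are those listed in Theorem \ref{mainthm}.
\end{lemma}

(We use the numbering of the arXiv version of \cite{BeSi}. There the solution $77^2-97=18^3$ appears in Table 1, which treats $n=3$, but is left out of the list in Theorem 3.)

Until the proof of Theorem \ref{mainthm}, we fix a solution of \eqref{main} in which
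\[ n\geq 11 \text{ is prime and } n\neq q. \]
Fix a prime $\mathfrak n$ above $n$ in the ring of all algebraic integers, with residue field $\overline{\F}_n$. Reduction modulo $\mathfrak n$ lets us view Dirichlet characters as characters $G_\Q\to\overline{\F}_n^{\times}$. We write $\omega$ for the mod $n$ cyclotomic character, and $I_\ell\subset D_\ell\subset G_\Q$ for inertia and decomposition groups at $\ell$.

Let $\psi$ be a Dirichlet character modulo $q$ of order $1$ or $8$. We say that a representation $\rho:G_\Q\to\GL_2(\overline{\F}_n)$ has \emph{type $\psi$} if
\begin{enumerate}
\item[(i)] $\det\rho=\omega$, and $\rho$ is unramified outside $2qn$ and has Serre weight $2$;
\item[(ii)] $\rho|_{D_2}\cong\eta\otimes\left(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\right)$, where $\eta^2=1$ and $*$ is non-zero on $I_2$;
\item[(iii)] $\rho|_{I_q}$ is unipotent if $\psi=1$, and $\rho|_{I_q}\cong\psi\oplus\psi^{-1}$ otherwise.
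\end{enumerate}

To check these conditions we use the following standard facts about an elliptic curve $A$ over a finite extension $K$ of $\Q_\ell$; see \cite[\S\S1.11, 1.12, 5.6]{Se72} and \cite[\S\S2.8, 2.9, 4.1]{Se87}.
\begin{enumerate}
\item[(a)] Suppose that $K/\Q_\ell$ is unramified, $A$ is semistable and $n$ divides the valuation of the minimal discriminant. Then $A[n]$ is unramified if $\ell\neq n$. If $\ell=n$ it is finite flat, and the Serre weight, which depends only on the action of inertia, is $2$.
\item[(b)] If $\ord(j)<0$, then $A$ is a twist of a Tate curve by a character of order at most $2$. For $\ell\neq n$, the $n$-torsion of the Tate curve is $\left(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\right)$, and is ramified exactly when $n\nmid\ord(j)$.
\item[(c)] If $\ell\nmid 6n$ and $\ord(j)\geq 0$, then the image of inertia on $A[n]$ is cyclic of order $12/\gcd(12,\ord(\Delta))$.
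\end{enumerate}

Our first curve, which is needed only for $q=41$, is
\[ G:\; Y^2=X^3+2xX^2+q^{2k+1}X. \]

\begin{lemma}\label{G}
The representation $\rho_G$ on $G[n]\otimes\overline{\F}_n$ has type $1$. The curve $G$ has good reduction at $7$, and $a_7(G)\in\{0,\pm2\}$ unless $x\equiv\pm1\pmod 7$.
\end{lemma}

\begin{proof}
We have $c_4=16(4x^2-3q^{2k+1})$ and $\Delta=64q^{4k+2}y^n$. No odd prime divides both, so the model is minimal and semistable at every odd prime. This gives (iii), and (i) follows from (a). Also $\ord_2(j)=6-n\ord_2(y)$ is negative and prime to $n$, so (ii) follows from (b).

As $q\equiv-1\pmod 7$, we have $y^n\equiv x^2+1\not\equiv 0\pmod 7$. On $\F_7^\times$ the function $X-X^{-1}$ takes each of the values $0,2,-2$ twice. Since $2$ is a square modulo $7$,
\[ a_7(G)=-\sum_{X\in\F_7^\times}\left(\frac{X-X^{-1}+2x}{7}\right)
=-2\left[\left(\frac{x-1}{7}\right)+\left(\frac{x}{7}\right)+\left(\frac{x+1}{7}\right)\right]. \]
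For $x\equiv 0,\pm1,\pm2,\pm3$ this equals $0,\mp4,\mp2,\mp2$ respectively.
\end{proof}

\section{The Frey--Hellegouarch $\Q$-Curve}

Let $M=\Q(\sqrt q)$, with conjugation denoted by a bar. The prime $2$ splits in $M$ as $2=\pi\overline\pi$, where $\pi=(7+\sqrt{41})/2$ or $\pi=(69+7\sqrt{97})/2$. Put
\[ \gamma=\pi\sqrt q, \qquad w=\frac{x+q^k\sqrt q}{2q^k\sqrt q}, \]
so that
\begin{equation}\label{w}
w+\overline w=1, \qquad w\overline w=-\frac{y^n}{4q^{2k+1}}.
\end{equation}
Our second curve is
\[ E:\; Y^2=X^3+2\gamma X^2+\gamma^2wX, \]
for which
\[ c_4=16\gamma^2(w+4\overline w), \qquad \Delta=64\gamma^6w^2\overline w, \qquad j=\frac{64(w+4\overline w)^3}{w^2\overline w}. \]

The usual $2$-isogeny with kernel $\langle(0,0)\rangle$ maps the conjugate curve $\overline E$ to $Y^2=X^3-4\overline\gamma X^2+4\overline\gamma^2wX$, and pulls $dX/Y$ back to $dX/Y$. Since $-2\overline\gamma=\overline\pi^2\gamma$, composing with $(X,Y)\mapsto(X/\overline\pi^2,Y/\overline\pi^3)$ gives a $2$-isogeny $\varphi:\overline E\to E$ over $M$, which multiplies $dX/Y$ by $\overline\pi$. The endomorphism $\varphi\circ\overline\varphi$ therefore multiplies $dX/Y$ by $\pi\overline\pi=2$, and so $\varphi\circ\overline\varphi=[2]$.

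Choose $\sqrt2\in\overline{\F}_n$. For $g\in G_\Q$, define a linear map $\rho_E(g)$ on $E[n]\otimes\overline{\F}_n$ by setting, for $P\in E[n]$,
\[ \rho_E(g)P=\begin{cases} g(P) & \text{if } g\in G_M,\\ \varphi(g(P))/\sqrt2 & \text{if } g\notin G_M.\end{cases} \]
Because $\varphi$ is defined over $M$ and $\varphi\circ\overline\varphi=[2]$, this is a representation of $G_\Q$.

\begin{lemma}\label{E}
The curve $E$ is semistable at all primes not dividing $2q$, and $\rho_E$ has type $\psi$ for some $\psi$ of order $8$.
\end{lemma}

\begin{proof}
An isogeny of degree $2$ squares the Weil pairing. Hence $P\mapsto\varphi(g(P))$ has determinant $2\omega(g)$, and $\det\rho_E=\omega$.

Let $\mathfrak l$ be a prime of $M$ above $\ell\nmid 2q$. By \eqref{w}, the elements $w$ and $\overline w$ are integral at $\mathfrak l$, one of them is a unit, and the other has valuation divisible by $n$. So $c_4$ or $\Delta$ is a unit, and $n\mid\ord_{\mathfrak l}(\Delta)$. As $I_\ell\subset G_M$, condition (i) follows from (a).

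Since $2$ splits, $D_2\subset G_M$. By \eqref{w}, at one of the primes above $2$ we have $\ord(w)=0$ and $\ord(\overline w)=n\ord_2(y)-2$. At this prime
\begin{equation}\label{j2}
\ord(j)=8-n\ord_2(y),
\end{equation}
which is negative and prime to $n$. So (ii) follows from (b).

At the prime $(\sqrt q)$, each of $w$, $\overline w$ and $w+4\overline w=4-3w$ has valuation $-(2k+1)$. Thus $\ord(j)=0$ and $\ord(\Delta)=3-6k$, and by (c) the group $\rho_E(I_q\cap G_M)$ has order $4$. Now $I_q\cap G_M$ has index $2$ in $I_q$. So $\rho_E(I_q)$ is a $2$-group, hence tame and cyclic, and $\rho_E(I_q\cap G_M)$ is its subgroup of squares. It follows that $\rho_E(I_q)$ is cyclic of order $8$. As the determinant is trivial on $I_q$, we have $\rho_E|_{I_q}\cong\psi\oplus\psi^{-1}$ for a character $\psi$ of $I_q$ of order $8$. Finally, tame inertia is procyclic and $8\mid q-1$, so $\psi$ factors through the quotient $\mathrm{Gal}(\Q(\zeta_q)/\Q)$ of $I_q$. In other words, it comes from a Dirichlet character modulo $q$.
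\end{proof}

\section{Irreducibility and Twisting}

The next proposition applies to both curves.

\begin{proposition}\label{level}
Let $\rho$ have type $\psi$, and let $p\nmid 2qn$ be prime. Then either $\psi=1$ and $\Tr\rho(\Frob_p)=\pm(p+1)$, or there is a newform $f$ of weight $2$, level $2q$ and character $\psi^2$ such that
\[ \Tr\rho(\Frob_p)\equiv\pm\psi(p)^{-1}a_p(f)\pmod{\mathfrak n}. \]
\end{proposition}

\begin{proof}
The character $\eta$ in (ii) agrees on $I_2$ with a Dirichlet character modulo $8$. Twisting by the latter preserves the type and changes traces only by signs, so we may assume that $\eta$ is unramified. Then $I_2$ acts unipotently and non-trivially, and the eigenvalues of $\Frob_2$ lie in $\{\pm1,\pm2\}$.

Suppose that $\rho$ is reducible. As the weight is $2$, its two characters restrict to $1$ and $\omega$ on $I_n$. Let $\theta$ be the one that is unramified at $n$. It is unramified at every prime other than $q$, and equals $\psi^{\pm1}$ on $I_q$. A character of $G_\Q$ unramified at all primes is trivial, so $\theta=\psi^{\pm1}$. If $\psi=1$, then $\Tr\rho(\Frob_p)=1+p$. If $\psi$ has order $8$, we use the congruences
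\[ 2^{10}\equiv-1\pmod{41}, \qquad 2^{24}\equiv-1\pmod{97}. \]
They show that $2$ is a square but not a fourth power modulo $q$, so $\theta(\Frob_2)^2=-1$. But $\theta(\Frob_2)^2\in\{1,4\}$, which forces $n\in\{2,5\}$, a contradiction.

Suppose now that $\rho$ is irreducible. Serre's conjecture \cite[(3.2.4)]{Se87}, proved in \cite{KW,Kis}, says that for $n\geq5$ an odd irreducible representation $G_\Q\to\GL_2(\overline{\F}_n)$ arises from a newform having its Serre weight, its prime-to-$n$ conductor and its character. We apply this to $\rho\otimes\psi$, which has weight $2$ and odd determinant $\psi^2\omega$. Its conductor exponent at $2$ is $1$. If $\psi$ has order $8$, its restriction to $I_q$ is $\psi^2\oplus1$, so the conductor is $2q$. If $\psi=1$, the conductor is $2$ or $2q$, and the first is impossible because $S_2(\Gamma_0(2))=0$. We obtain a newform $f$ as stated, with $\psi(p)\Tr\rho(\Frob_p)\equiv a_p(f)$.
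\end{proof}

\section{Eliminating Newforms by Hand}

Since $2$ exactly divides the level, the newforms in Proposition \ref{level} can be found on the rational Hamilton quaternions $\HH=\Q\langle\mathbf i,\mathbf j,\mathbf k\rangle$. Let $\OO$ be the Hurwitz order. It has class number $1$ and $24$ units, and for an odd prime $p$ its elements of norm $p$ form $p+1$ classes $\OO^\times\alpha$; see \cite[Chapter 11]{Voi}. Let
\[ \mathcal C=\{(a,b,c)\in\F_q^3\setminus\{0\} : a^2+b^2+c^2=0\}, \]
and identify $(a,b,c)$ with $a\mathbf i+b\mathbf j+c\mathbf k\in\OO/q\OO$. Conjugation by $\OO^\times$ acts on $\mathcal C$ through the group generated by cyclic shifts and changes of two signs. We write $v\sim v'$ for vectors in the same orbit. Let $V_\psi$ be the space of functions $F:\mathcal C\to\mathbb C$ that are constant on these orbits and satisfy $F(\lambda v)=\psi(\lambda)F(v)$ for $\lambda\in\F_q^\times$. For a prime $p\nmid 2q$, set
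\[ T_pF(v)=\sum_\alpha F(\alpha v\alpha^{-1}), \]
where $\alpha$ runs over representatives of the $p+1$ classes of norm $p$.

\begin{lemma}\label{JL}
Let $\rho$ have type $\psi$, and let $p\nmid 2qn$ be prime. Then $\Tr\rho(\Frob_p)$ is, up to sign, the reduction modulo $\mathfrak n$ of an eigenvalue of $T_p$ on $V_\psi$.
\end{lemma}

\begin{proof}
The constant functions in $V_1$ have eigenvalue $p+1$. So it suffices to show that $\psi(p)^{-1}a_p(f)$ is an eigenvalue, for $f$ as in Proposition \ref{level}. This is the usual Brandt matrix dictionary, which we spell out to fix the normalisation.

The automorphic representation of $f\otimes\psi^{-1}$ has trivial central character, and is an unramified twist of the Steinberg representation at $2$. At $q$ it contains a non-zero vector on which the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\Z_q)$ with $q\mid c$ act by $\psi(a/d)$. Indeed, for $\psi=1$ this is the new vector. Otherwise the local component is a principal series whose characters restrict to $\psi$ and $\psi^{-1}$ on $\Z_q^\times$, and these may be taken in either order.

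Identify $\OO_q$ with $M_2(\Z_q)$. The Jacquet--Langlands correspondence \cite[\S16]{JL} now gives a non-zero function $\Phi$ on $\HH^\times\backslash\widehat{\HH}^\times$ that is right invariant under $\OO_\ell^\times$ for all $\ell\neq q$, transforms as above at $q$, and has Hecke eigenvalue $\psi(p)^{-1}a_p(f)$ at $p$. As the class number is $1$, the function $\Phi$ is determined by its restriction to $\OO_q^\times$, which is a function on $\OO^\times\backslash\GL_2(\F_q)$. Using the quaternion conjugates of the $\alpha$ as coset representatives at $p$, the Hecke operator takes this function to $g\mapsto\sum_\alpha\Phi(\alpha g)$.

Finally, $\mathcal C$ is the set of non-zero nilpotent elements of $M_2(\F_q)$, that is, the conjugacy class of $v_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Conjugation by $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ multiplies $v_0$ by $a/d$. Hence $F(gv_0g^{-1})=\Phi(g)$ defines the required eigenvector in $V_\psi$.
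\end{proof}

Two remarks shorten the calculations. First, put $(a,b,c)^*=(b,a,c)$. The map $v\mapsto -v^*$ is conjugation by $\mathbf i-\mathbf j$, which normalises $\OO$. So $*$ induces an involution of $V_\psi$ commuting with $T_p$, and every eigenvalue has an eigenvector satisfying
\begin{equation}\label{eps}
F(v^*)=\epsilon F(v) \quad\text{for all } v, \qquad \epsilon\in\{1,-1\}.
\end{equation}

Second, such an $F$ is determined by its values $F_i=F(v_i)$, if the $v_i$ represent the $q+1$ lines of $\mathcal C$ up to signed permutations of the coordinates. These permutations act on the lines through the $24$ rotations of a cube, and a non-trivial rotation fixes just the lines of $\mathcal C$ perpendicular to its axis. So the orbit of the line through $(a,b,c)$ has size $6$ if $abc=0$, size $12$ if two coordinates agree up to sign, size $8$ if $a\pm b\pm c=0$ for some choice of signs, and size $24$ otherwise.

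Below, $e$ denotes a vector $(\pm1,\pm1,\pm1)$, viewed as a pure quaternion.

\begin{lemma}\label{41}
Let $q=41$. The eigenvalues of $T_7$ on $V_1$ are roots of
\[ R(X)=(X+4)(X-8)(X^2+4X+2). \]
If $\psi$ has order $8$, every eigenvalue of $T_7$ on $V_\psi$ has square $0$ or $18$.
\end{lemma}

\begin{proof}
The vectors $v_1=(0,4,5)$, $v_2=(4,4,3)$ and $v_3=(1,2,6)$ give orbits of sizes $6$, $12$ and $24$, and so account for all $42$ lines. The eight elements $\alpha=2+e$ have norm $7$. They lie in distinct classes, since the difference of two of them never has norm divisible by $7$. Table \ref{T41} lists the vectors
\[ \alpha v\alpha^{-1}=\tfrac17\bigl(v+2(e\cdot v)e+4\,e\times v\bigr), \qquad \tfrac17\equiv 6\pmod{41}. \]

\begin{table}[ht]
\centering\small
$\begin{array}{|c|l|l|l|}
\hline
e & v_1=(0,4,5) & v_2=(4,4,3) & v_3=(1,2,6)\\ \hline
{+}{+}{+} & (9,12,-12)\sim-3v_2 & (9,16,-14)\sim16v_3^* & (5,0,4)\sim v_1\\
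{-}{-}{-} & (2,6,1)\sim v_3 & (16,9,-14)\sim16v_3 & (18,-6,-3)\sim3v_3^*\\
{+}{-}{-} & (-9,12,-12)\sim3v_2 & (12,15,0)\sim3v_1 & (-10,10,-13)\sim18v_2\\
{-}{+}{+} & (-2,6,1)\sim-v_3 & (5,-18,-15)\sim18v_3^* & (18,18,7)\sim16v_2\\
{-}{+}{-} & (-18,9,-13)\sim9v_3^* & (-18,5,-15)\sim18v_3 & (12,-10,-17)\sim12v_3^*\\
{+}{-}{+} & (1,15,15)\sim14v_2 & (15,12,0)\sim3v_1^* & (-3,-4,4)\sim v_2\\
{-}{-}{+} & (18,9,-13)\sim-9v_3^* & (-2,6,-1)\sim v_3 & (-17,-20,7)\sim24v_3^*\\
{+}{+}{-} & (-1,15,15)\sim-14v_2 & (6,-2,-1)\sim v_3^* & (-2,13,14)\sim14v_3^*\\ \hline
\end{array}$
\vskip2ex
\caption{The vectors $\alpha v_i\alpha^{-1}$ modulo $41$, for $\alpha=2+e$.}\label{T41}
\end{table}

Let $F$ be an eigenvector satisfying \eqref{eps}, and suppose first that $\psi=1$. If $\epsilon=-1$, then $F_1=F_2=0$, because $v_1^*\sim 9v_1$ and $v_2^*=v_2$. The last column then gives the eigenvalue $-4$. If $\epsilon=1$, then $T_7$ acts on $(F_1,F_2,F_3)$ by the matrix
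\[ \begin{pmatrix}0&4&4\\2&0&6\\1&3&4\end{pmatrix}, \]
whose characteristic polynomial is $(X-8)(X^2+4X+2)$.

Now let $\psi$ have order $8$. Its kernel is $\{1,10,16,18,-4\}$, so $\psi(-1)=\psi(4)=-1$. As $v_1\sim-v_1$, we have $F_1=0$. The four terms in $v_3^*$ in the last column cancel in pairs, since $12=4\cdot3$ and $14\equiv4\cdot24$. We are left with
\[ T_7F(v_2)=3(1+\epsilon)F_3, \qquad T_7F(v_3)=3F_2, \]
so the square of the eigenvalue is $9(1+\epsilon)$.
\end{proof}

\begin{lemma}\label{97}
Let $q=97$ and let $\psi$ have order $8$. Every non-zero eigenvalue of $T_3$ on $V_\psi$ is a root of one of
\begin{align*}
P_+(X)&=X^6-15X^4+2X^3+45X^2-38X+8,\\
P_-(X)&=X^4+2X^3-7X^2-12X+1.
\end{align*}
\end{lemma}

\begin{proof}
The kernel of $\psi$ is $\langle 6\rangle=\{\pm1,\pm6,\pm16,\pm22,\pm35,\pm36\}$. It contains $-1$, so the signs of all coordinates may be ignored. Putting $\iota=\psi(2)$, we have $\iota^2=-1$ and $\psi(3)=\psi(11)=-\iota$. Since $43\equiv-54$, it follows that
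\[ \psi(27)=\psi(44)=\iota, \qquad \psi(18)=-\iota, \qquad \psi(9)=\psi(43)=-1. \]

The four elements $\alpha=e$ having at most one minus sign represent the classes of norm $3$, as their differences have norm $4$ or $8$. Table \ref{T97} defines six vectors $v_i$ and lists
\[ \alpha v\alpha^{-1}=\tfrac23(e\cdot v)e-v, \qquad \tfrac23\equiv33\pmod{97}. \]

\begin{table}[ht]
\centering\small
$\begin{array}{|l|c|c|c|c|}
\hline
 & {+}{+}{+} & {-}{+}{+} & {+}{-}{+} & {+}{+}{-}\\ \hline
v_1=(0,1,22) & (17,18,39) & (17,18,39) & (14,15,8) & (14,15,8)\\
 & 22v_3^* & 22v_3^* & v_3 & v_3\\ \hline
v_2=(29,23,45) & (29,23,45) & (42,3,19) & (5,40,11) & (8,14,15)\\
 & v_2 & 36v_3 & 35v_3 & v_3\\ \hline
v_3=(8,14,15) & (48,43,42) & (22,0,1) & (2,20,9) & (29,23,45)\\
 & 27v_4 & v_1 & v_4 & v_2\\ \hline
v_4=(2,20,9) & (46,33,44) & (20,2,9) & (8,14,15) & (39,21,47)\\
 & v_5 & v_4^* & v_3 & 18v_3\\ \hline
v_5=(46,33,44) & (36,48,38) & (2,20,9) & (8,26,6) & (42,42,35)\\
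 & 43v_5 & v_4 & 9v_5 & v_6\\ \hline
v_6=(42,42,35) & (5,5,12) & (33,46,44) & (46,33,44) & (23,23,3)\\
 & 44v_6 & v_5^* & v_5 & 11v_6\\ \hline
\end{array}$
\vskip2ex
\caption{The vectors $ev_ie^{-1}$ modulo $97$, with signs omitted. Each equals the vector beneath it up to signs and a cyclic shift.}\label{T97}
\end{table}

The orbits of the lines through $v_1,\dots,v_6$ have sizes $6,8,24,24,24,12$. The orbits met in a row of the table depend only on the orbit of $v_i$. The smallest orbit met in rows $3$, $4$ and $5$ has size $6$, $24$ and $12$ respectively, so $v_3$, $v_4$ and $v_5$ lie in different orbits. All $98$ lines are thus accounted for.

For $F$ satisfying \eqref{eps}, the table shows that $T_3$ acts on $(F_1,\dots,F_6)$ by
\[ \begin{pmatrix}
0&0&2+2\epsilon&0&0&0\\
0&1&3&0&0&0\\
1&1&0&1+\iota&0&0\\
0&0&1-\iota&\epsilon&1&0\\
0&0&0&1&-2&1\\
0&0&0&0&1+\epsilon&0
\end{pmatrix}. \]
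The two diagonal $3\times3$ blocks are linked only by the entries $1\pm\iota$, whose product is $2$. For $\epsilon=1$ the characteristic polynomial is therefore
\[ (X^3-X^2-7X+4)(X^3+X^2-5X+2)-2(X^2-X)(X^2+2X-2)=P_+(X), \]
and for $\epsilon=-1$ it is
\[ (X^3-X^2-3X)(X^3+3X^2+X)-2(X^2-X)(X^2+2X)=X^2P_-(X). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We first show that \eqref{main} has no solution with $n\geq11$ prime and $n\notin\{13,19,q\}$. Suppose that there is one.

Let $q=97$. The prime $3$ splits in $M$, so $\Frob_3\in G_M$. Let $\mathfrak p$ be a prime of $M$ above $3$. If $E$ has multiplicative reduction at $\mathfrak p$, then $\Tr\rho_E(\Frob_3)=\pm4$. Otherwise $w$ and $\overline w$ are units at $\mathfrak p$ with sum $1$, so $w\equiv-1$. Then $E$ reduces to $Y^2=X^3\pm X^2-X$, and the trace is $\pm2$. By Lemmas \ref{E}, \ref{JL} and \ref{97}, the prime $n$ divides one of the following eight values.
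\[ \begin{array}{c|cccc}
a&2&-2&4&-4\\ \hline
P_+(a)&-48&72&960&1008\\
P_-(a)&-19&-3&225&65
\end{array} \]
Their prime factors lie in $\{2,3,5,7,13,19\}$, a contradiction.

Let $q=41$. None of $R(0)=-64$, $R(2)=-504$ and $R(-2)=40$ is divisible by $n$. By Lemmas \ref{G}, \ref{JL} and \ref{41}, we must therefore have $x\equiv\pm1\pmod7$.

The prime $7$ is inert in $M$, and \eqref{w} now gives $w\overline w\equiv4\pmod 7$. So $E$ has good reduction at $7$, and $\overline w$ is a square in $\F_{49}$, its norm being a square in $\F_7$. The quadratic $X^2+2\gamma X+\gamma^2w$ has discriminant $4\gamma^2\overline w$, so $E(\F_{49})$ contains all the $2$-torsion. Writing $\#E(\F_{49})=50-a$, we conclude that $4\mid a+14$. The reduction is ordinary: its Hasse invariant is $4\gamma^3(2+3w)$, and $w$ does not reduce into $\F_7$ because $7\nmid x$. Thus $a\neq-14$, and the Hasse bound gives $a+14=4m$ with $1\leq m\leq7$. Since $\det\rho_E(\Frob_7)=7$,
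\[ \bigl(\Tr\rho_E(\Frob_7)\bigr)^2=\Tr\rho_E(\Frob_7^2)+14=4m. \]
By Lemmas \ref{E}, \ref{JL} and \ref{41}, the prime $n$ divides $4m(4m-18)=8m(2m-9)$. This is impossible, as $m$ and $2m-9$ are non-zero and at most $7$ in absolute value.

Finally, take any solution of \eqref{main}. The exponent $n$ has a divisor $d$ that is either $4$ or an odd prime, and $(x,y^{n/d},k,d)$ is again a solution. By what we have shown, $d\in\{3,4,5,7,13,19,q\}$. Lemma \ref{small} gives $y^{n/d}\in\{-2,2,10,18\}$. None of these is a perfect power, so $n=d$ and the solution is on the list. Conversely, each of the six tuples satisfies \eqref{main}.
\end{proof}

Lemma \ref{41} can be compared with the machine computations in \cite[Section 5]{BMS}. The eigenvalue $-4$ is $a_7$ of the elliptic curve 82a1. The two newforms of level $2\cdot41^2$ that survive the sieve there have $a_7^2=0$ and $a_7^2=-18$. These match our values $0$ and $18$ after a twist by a quartic character, whose square takes the value $-1$ at $7$.

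Formula \eqref{j2} shows, as was noted in \cite{BMS}, why the solutions with $y^n=2^7$ cause no trouble: they give $\ord(j)=1$, so that $E$ has potentially good reduction at $2$. For $q=17$ and $q=89$, the solutions $23^2-17=2^9$ and $91^2-89=2^{13}$ give $\ord(j)<0$. They obstruct the present argument just as they obstruct that of \cite{BMS}.

\end{document}
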